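\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The Kaplansky theorem for JB*-triples]
{An elementary proof of the Kaplansky theorem for JB*-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a triple homomorphism $T$ from a complex JB$^*$-triple or a real
J$^*$B-triple $E$ into a normed Jordan triple $F$, and write $N(F)$ for the
norm of the triple product of $F$. We give short proofs of two facts:
\begin{enumerate}
\item if $T$ is continuous, then its range is closed;
\item if $T$ is injective, continuous or not, then
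$\|a\|\le\sqrt{N(F)}\,\|T(a)\|$ for all $a\in E$.
\end{enumerate}
This is the theorem of F.J. Fern\'andez-Polo, J.J. Garc\'es and A.M. Peralta,
now with the best possible constant. The only result we quote in the proofs is
the description of the subtriple generated by one element.
\end{abstract}

\maketitle

\section{Introduction}

In 1949, I. Kaplansky showed that the supremum norm is the smallest algebra
norm on a commutative C$^*$-algebra \cite[Theorem 6.2]{Kap}. For an arbitrary
C$^*$-algebra, S.B. Cleveland \cite{Cle} proved that each injective
homomorphism into a normed algebra is bounded below, and her theorem was
revisited by H.G. Dales \cite{Dal} and A. Rodr\'{\i}guez Palacios \cite{Rod}.
Its analogue for JB$^*$-algebras is due to A. Bensebah \cite{Ben} and to
J. P\'erez, L. Rico and A. Rodr\'{\i}guez Palacios \cite{PRR} (see also
\cite{HN}).\smallskip

With the product $\{a,b,c\}=\frac12(ab^*c+cb^*a)$, C$^*$-algebras become
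examples of JB$^*$-triples, and one is led to the following question.\smallskip

\textbf{Problem (P).} \emph{Must an injective triple homomorphism from a
JB$^*$-triple, or from a J$^*$B-triple, into a normed Jordan triple be bounded
below, even when it is discontinuous?}\smallskip

K. Bouhya and A. Fern\'andez L\'opez \cite[Corollary 14]{BF} treated
continuous maps on complex JB$^*$-triples. The full affirmative answer was
obtained by F.J. Fern\'andez-Polo, J.J. Garc\'es and A.M. Peralta \cite{FGP}.
They deduce the continuous case from Kaplansky's theorem, and then reduce the
general case to it by factoring out the separating ideal. To show that no
injectivity is lost in the quotient, they prove a main boundedness theorem for
Jordan--Banach triples, study orthogonal sequences in the separating ideal, and
exclude tripotents from that ideal by means of the Peirce decomposition and a
theorem on Jordan--Banach algebras. We know of no later simplification of their
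proof.\smallskip

The solution given here needs none of these tools, not even Kaplansky's
theorem. Suppose that $a$ is large and $T(a)$ is small, and regard $a$ as a
function. Multiplication by $a^2$ is then a strict contraction for the norm
$\|T(\cdot)\|$. Hence, on the set where $|a|>1$, division by a high power of
$a^2$ makes a function as large as we please for that norm, without increasing
its supremum norm. Adding up disjointly supported functions of this kind
produces an element whose image has infinite norm.\smallskip

Two ideas are borrowed. The passage to the subtriple generated by one element
is used in \cite{BF} and \cite{FGP} for continuous maps. The device of summing
disjoint pieces and recovering each of them by a multiplication is the gliding
hump of W.G. Bade and P.C. Curtis \cite[Theorem 2.1]{BC}, which also underlies
the boundedness theorem of \cite{FGP}. The simplification comes from applying
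it directly to the quotients by powers of $a^2$.\smallskip

Section 2 contains the definitions, the estimate for these quotients (Lemma
\ref{l division}) and the closed range statement. Section 3 contains the
solution of Problem (P) (Theorem \ref{t main}) and the resulting decomposition
of the closure of the range (Corollary \ref{c splitting}).

\section{Closed ranges for continuous triple homomorphisms}

A real or complex \emph{normed Jordan triple} is a normed space $F$ with a
continuous product $\{\cdot,\cdot,\cdot\}:F^3\to F$ which is symmetric and
linear in the outer variables, conjugate linear (linear, in the real case) in
the middle one, and such that the operators $L(x,y)=\{x,y,\cdot\}$ satisfy
\[
[L(a,b),L(x,y)]=L(\{a,b,x\},y)-L(x,\{b,a,y\}).
\]
We write $N(F)$ for the least constant such that
\[
\|\{x,y,z\}\|\le N(F)\,\|x\|\,\|y\|\,\|z\|\qquad(x,y,z\in F).
\]
This inequality is the only property of the codomain that we shall use. A
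\emph{triple homomorphism} is a real-linear map preserving triple products; it
is a \emph{triple monomorphism} if it is injective. Continuity is never assumed
unless stated.\smallskip

Let $E$ be a complete normed Jordan triple in which $\|\{a,a,a\}\|=\|a\|^3$
and $L(a,a)$ has spectrum in $[0,\infty)$ for all $a$. It is a
\emph{JB$^*$-triple} if it is complex and each $L(a,a)$ is hermitian. It is a
\emph{J$^*$B-triple} if it is real, $N(E)=1$, and each $L(a,b)-L(b,a)$ has
purely imaginary spectrum (spectra being computed in the complexification). In
either case, $E_a$ will denote the smallest closed \emph{real} subtriple of
$E$ containing $a$.\smallskip

We rely on the standard functional calculus, in the same form as
\cite{FGP}. For JB$^*$-triples it is due to W. Kaup \cite[\S1]{Kau}. For
J$^*$B-triples it comes from the Gelfand theory of T. Dang and B. Russo
\cite[Theorem 3.12]{DR}; see \cite{BPRR}.

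\begin{theorem}\label{t calculus}
Let $a$ be a non-zero element of a JB$^*$-triple or of a J$^*$B-triple. There
is a locally compact set $\Omega\subseteq\RR$ such that $E_a$ is isometrically
triple isomorphic to $C_0(\Omega,\RR)$, with the supremum norm and the
pointwise product $\{f,g,h\}=fgh$. \hfill$\Box$
\end{theorem}

From now on the elements of $E_a$, including $a$, are regarded as functions on
$\Omega$.

\begin{lemma}\label{l division}
Let $T:E\to F$ be a triple homomorphism from a JB$^*$-triple or a
J$^*$B-triple into a normed Jordan triple. Given $0\ne a\in E$, put
\[
q=N(F)\,\|T(a)\|^2,\qquad U=\{t\in\Omega:|a(t)|>1\}.
\]
If $f\in E_a$ vanishes outside $U$ and $k\in\NN$, then the function
$f/a^{2k}$, taken to be zero outside $U$, belongs to $E_a$, and
\[
\|f/a^{2k}\|\le\|f\|,\qquad \|T(f)\|\le q^k\,\|T(f/a^{2k})\|.
\]
\end{lemma}

\begin{proof}
The function $f/a^{2k}$ is continuous on the open set $U$ and its modulus is at
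most $|f|$. So it is also continuous at the remaining points, where $f$ is
zero, it vanishes at infinity, and its norm is at most $\|f\|$. For every
$g\in E_a$ we have
\[
\|T(a^2g)\|=\|\{T(a),T(a),T(g)\}\|\le q\,\|T(g)\|.
\]
Apply this $k$ times, starting from $g=f/a^{2k}$.
\end{proof}

For continuous maps it suffices to let $k$ tend to infinity.

\begin{proposition}\label{p closed}
Let $T:E\to F$ be a continuous triple homomorphism from a JB$^*$-triple or a
J$^*$B-triple into a normed Jordan triple. Then
\[
\dist(a,\ker T)\le\sqrt{N(F)}\,\|T(a)\|\qquad(a\in E),
\]
and $T(E)$ is closed in $F$.
\end{proposition}

\begin{proof}
By homogeneity, the inequality will follow if $\dist(a,\ker T)\le1$ whenever
$a\neq0$ and $q=N(F)\|T(a)\|^2<1$. The function
\[
f=a-\max\{-1,\min\{a,1\}\}\in E_a
\]
vanishes wherever $|a|\le1$, and $\|a-f\|\le1$. Lemma \ref{l division} gives
$\|T(f)\|\le q^k\|T\|\,\|f\|$ for all $k$, so $f\in\ker T$, as required.

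Thus the continuous map induced by $T$ on the Banach space $E/\ker T$ is
bounded below. Its range $T(E)$ is therefore complete, and hence closed.
\end{proof}

\section{Triple monomorphisms without continuity}

The next theorem solves Problem (P). Its proof is independent of Proposition
\ref{p closed}.

\begin{theorem}\label{t main}
Let $T:E\to F$ be a triple monomorphism, not assumed continuous, from a complex
JB$^*$-triple or a real J$^*$B-triple into a normed Jordan triple. Then
\[
\|a\|\le\sqrt{N(F)}\,\|T(a)\|\qquad(a\in E).
\]
Consequently, a triple homomorphism from $E$ into $F$ is bounded below if and
only if it is injective.
\end{theorem}

\begin{proof}
Suppose that the inequality fails for some $a$. After multiplying $a$ by a
positive number, we may assume that
\[
q=N(F)\,\|T(a)\|^2<1<\|a\|.
\]
The open set $U=\{t\in\Omega:|a(t)|>1\}$ is then non-empty.\smallskip

If $U$ is finite, any $t\in U$ is isolated in $\Omega$, so the characteristic
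function $e$ of $\{t\}$ lies in $E_a$. Lemma \ref{l division} gives
$\|T(e)\|\le q\,a(t)^{-2}\,\|T(e)\|$. Hence $T(e)=0$, contrary to
injectivity.\smallskip

If $U$ is infinite, it contains a strictly monotone sequence, whose terms have
pairwise disjoint neighbourhoods. By Urysohn's lemma there are functions
$b_n\in E_a$, vanishing outside $U$, with $\|b_n\|=2^{-n}$ and $b_nb_m=0$ for
$n\ne m$. Since $T(b_n^3)\ne0$ and $q<1$, we can choose $k_n\in\NN$ such that
\begin{equation}\label{e choice}
q^{k_n}N(F)\,\|T(b_n)\|^2\le\frac1n\,\|T(b_n^3)\|.
\end{equation}
As $\|b_n/a^{2k_n}\|\le2^{-n}$, the series
\[
w=\sum_{n=1}^\infty b_n/a^{2k_n}
\]
converges in $E_a$, and pointwise multiplication shows that
$\{b_n,b_n,w\}=b_n^3/a^{2k_n}$. Lemma \ref{l division}, applied to $f=b_n^3$,
and \eqref{e choice} now yield
\begin{align*}
\|T(b_n^3)\|&\le q^{k_n}\,\|\{T(b_n),T(b_n),T(w)\}\|\\
&\le q^{k_n}N(F)\,\|T(b_n)\|^2\,\|T(w)\|
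\le\frac1n\,\|T(b_n^3)\|\,\|T(w)\|.
\end{align*}
Therefore $\|T(w)\|\ge n$ for every $n$, which is absurd.\smallskip

The last assertion follows because a linear map which is bounded below is
injective.
\end{proof}

\begin{remark}
Taking for $T$ the identity map, we see that any norm $\|\cdot\|_2$ on $E$
which makes the triple product continuous satisfies
\[
\|a\|\le\sqrt{N(E,\|\cdot\|_2)}\;\|a\|_2\qquad(a\in E).
\]
The constant cannot be improved: if $N(E)=1$ and $\|\cdot\|_2=c\|\cdot\|$ with
$c>0$, then $N(E,\|\cdot\|_2)=c^{-2}$ and equality holds for all $a$. For
comparison, the estimate obtained in \cite[\S2]{FGP} for continuous
monomorphisms is $\|a\|\le N(F)\,\|T\|\,\|T(a)\|$.
\end{remark}

\begin{remark}
A reader willing to quote Kaplansky's theorem (every algebra norm on
$C_0(\Omega,\RR)$ dominates the supremum norm \cite[Theorem 6.2]{Kap}) may
also argue as follows. Each $f\in E_a$ is a product $gh$ with $g,h\in E_a$, so
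multiplication by $f$ on $E_a$ equals $L(g,h)$ and is bounded for the norm
$\|T(\cdot)\|$. Its operator norm $\nu(f)$ defines an algebra norm on
$C_0(\Omega,\RR)$, whence
$\|a\|^2=\|a^2\|_\infty\le\nu(a^2)\le N(F)\,\|T(a)\|^2$.
\end{remark}

Finally, we recover the decomposition with which \cite{FGP} concludes. Let
$\widehat F$ be the completion of $F$. The \emph{separating space} $\sigma(T)$
consists of all $y\in\widehat F$ such that $T(x_n)\to y$ for some null sequence
$(x_n)$ in $E$.

\begin{corollary}\label{c splitting}
Under the hypotheses of Theorem \ref{t main}, the closure $Y$ of $T(E)$ in
$\widehat F$ is the algebraic direct sum of $T(E)$ and $\sigma(T)$.
\end{corollary}

\begin{proof}
By Theorem \ref{t main} and the completeness of $E$, the map
$T^{-1}:T(E)\to E$ extends to a bounded real-linear map $S:Y\to E$. Since $ST$
is the identity on $E$, we have $Y=T(E)\oplus\ker S$. If $T(x_n)\to y$, then
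$x_n=ST(x_n)\to S(y)$. Hence $\ker S=\sigma(T)$.
\end{proof}

\end{document}
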